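# Hawking radiation from the counting of conformal microstates.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal models of black holes reproduce the Hawking spectrum after an average over initial states. Such an average is still a statistical ensemble, and it does not tell us what a given microstate emits.

Here the average is replaced by a count. Take a unitary 1+1 conformal field theory, free or interacting, on a circle of length $L$, and let $S$ be Cardy's expression for its entropy. At most $\exp(S-\kappa\varepsilon^2L+O(\sqrt L))$ orthogonal energy-momentum eigenstates can differ by $\varepsilon$ from the thermal state in a given local experiment. The order $\varepsilon^2L$ is optimal, and modular invariance is not used. The proof requires a spectral gap and two phase-space conditions, which are verified for all chiral and all rational theories.

It follows that *in any family of microstates large enough to account for the Bekenstein–Hawking entropy, all but an exponentially small fraction radiate thermally, one by one*. Virasoro symmetry without the counting does not give this conclusion.

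## I. Introduction.

A black hole prepared in a pure state radiates as if it were hot. String theory describes certain holes by a 1+1 conformal field theory (CFT), and obtains the correct grey-body spectrum by putting this theory in a thermal ensemble [1,2]. The thermal character of the answer is then an input.

Amati and Russo [3] found a Planck spectrum for a fundamental string by averaging over all initial states of a given level. Materassi [4] extended the calculation to D-strings and arrived at the law

$$T_\pm=\frac2L\sqrt{\frac{6N_\pm}{c_\pm}} \tag{1}$$

for the left and right temperatures, in terms of levels and central charges. He concluded that Hawking radiation is a consequence of Virasoro symmetry. The calculation has three limitations: the average is a microcanonical ensemble, the fields are free, and only the one-quantum rate is found.

Later work has addressed single states. Datta, Kraus and Michel [5] showed that current and stress tensor correlators are thermal in typical descendant states, with variance of order $1/L$, and are not thermal in primary states. At large central charge, eigenstates have been matched to generalized Gibbs ensembles [6]. For lattice systems almost all eigenstates are locally thermal [7], and Mori [8] proved that the exceptions are exponentially rare. His proof relies on the tensor product structure of the lattice. I know of no such bound for an interacting continuum theory.

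The question studied here is *how many microstates of a conformal black hole can fail to be thermal, when every local observable is allowed as a probe*. The answer is that their entropy falls short of Cardy's by an extensive amount. The use of modular Hamiltonians to limit information goes back to the relative entropy form of the Bekenstein bound [9]. The counting inequality (12) below adapts that idea to a thermal reference state.

Section II describes the mechanism and the class of theories. Section III states and proves the result. Section IV derives the emission spectrum, shows that the bound is optimal, and explains why symmetry alone is insufficient. Section V contains the conclusions.

## II. The counting mechanism.

### A. Counting instead of averaging.

Fix a theory and two temperatures $T_\pm>0$, and let $L\to\infty$. Put $T_0=\min T_\pm$ and

$$N_\pm=\frac{c_\pm L^2T_\pm^2}{24},\qquad \beta_\pm=\frac{2\pi}{LT_\pm},\qquad S=2\pi\sum_\pm\sqrt{\frac{c_\pm N_\pm}{6}}=\frac{\pi L}{6}\sum_\pm c_\pm T_\pm . \tag{2}$$

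The first relation is (1). A *microstate* is a normalized joint eigenvector of $L_0^\pm$ with eigenvalues $n_\pm\le N_\pm$.

An orthonormal family of microstates has *Cardy growth* if it has $e^{S-o(L)}$ members. In a compact modular invariant theory a complete family has this property [10]. For the black holes of [1,2,4], $S$ is the Bekenstein–Hawking entropy.

The principle to be proved is the following:

- *if a property has small probability $P$ in the thermal state on the infinite line, then at most about $e^SP$ orthogonal microstates on the circle can possess it.*

This is Einstein's fluctuation formula, read as a bound on a dimension. The thermal state enters only as a reference, and the hole is never assumed to be in it.

### B. The horizon field theory.

Use null coordinates $\theta^\pm=\theta\pm t$ on the cylinder $\theta\sim\theta+2\pi$. Each diamond $D=I_+\times I_-$ carries a von Neumann algebra $\mathcal A(D)$ of observables. Write $D(I)=I\times I$, $D_r=D((-r,r))$, and $\psi(x)=\langle\psi,x\psi\rangle$. The assumptions are these.

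**(A1)** $\mathcal A$ is a local conformal net [11]. The algebras increase with the region and commute at spacelike separation. They are covariant under diffeomorphisms of $\theta^+$ and $\theta^-$, generated by two positive-energy Virasoro algebras with central charges $c_\pm$. A diffeomorphism that is trivial on $D$ acts trivially on $\mathcal A(D)$. There is a unique, cyclic vacuum $\Omega$, with state $\omega_0$.

**(A2)** The $L_0^\pm$ have a joint eigenbasis, and $L_0^++L_0^-\ge\mu>0$ on $\Omega^\perp$.

**(A3)** The split property holds: if $\overline D\subset\tilde D$, there is a type I factor between $\mathcal A(D)$ and $\mathcal A(\tilde D)$.

**(A4)** Let $E_N$ project on $L_0^++L_0^-\le N$. For some $p>0$,
$$\sup_{\psi\in E_N\mathcal H,\ \|\psi\|=1}\big\|(\psi-\omega_0)|_{\mathcal A(D_r)}\big\|\to0\qquad (r=N^{-p},\ N\to\infty).$$

Condition (A4) says that bounded energy cannot be detected in an extremely small region. It is a phase-space condition of the kind studied in [12]. Chiral theories are included by letting the second Virasoro algebra act trivially, with $c_-=0$ and $T_-=T_+$.

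Embed the Minkowski plane by $x^\pm=\tan(\theta^\pm/2)$. By (A1), any increasing smooth change of null coordinates between diamonds induces an isomorphism of their algebras. Two such maps will be used.

- The map $x^\pm\mapsto e^{2\pi T_\pm x^\pm}$ induces a homomorphism $\mathrm{Exp}$. The state $\omega_T=\omega_0\circ\mathrm{Exp}$ is the geometric thermal state [13].
- The map $x^\pm\mapsto\theta^\pm=2\pi x^\pm/L$ sends an observable $F$ of the plane to the same observable $F_L$ on a circle of length $L$.

The proofs use four standard tools.

*(a) Modular operators* [11]. Let $I=(r,2\pi-r)$, and let $\Theta_\pm(f)=\sum_k\hat f_kL_k^\pm$ be the smeared stress tensors. Then $\mathcal A(D_r)'=\mathcal A(D(I))$, and the vacuum modular operator of this algebra satisfies

$$-\log\Delta=\Theta_+(w_0)+\Theta_-(w_0),\qquad w_0(\theta)=2\pi\,\frac{\cos r-\cos\theta}{\sin r}. \tag{3}$$

*(b) Dilations* [14, Sec. 2]. Let $B=(-1,1)^2$ in the plane, and let $\delta_s$ contract $x^\pm$ by $e^{-s_\pm}$, with $s_\pm\geq0$. For $y\in\mathcal A(B)$,

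$$\Delta_B^{1/4}\,\delta_s(y)\,\Omega=e^{-s_+L_0^+-s_-L_0^-}\,\Delta_B^{1/4}\,y\,\Omega . \tag{4}$$

Letting $s_\pm\to\infty$ shows that $\bigcap_r\mathcal A(D_r)=\mathbb C$. By weak compactness of the unit ball, every normal functional $\chi$ therefore obeys

$$\big\|(\chi-\chi(1)\omega_0)|_{\mathcal A(D_r)}\big\|\to0\qquad(r\to0). \tag{5}$$

*(c) Uhlmann's theorem* [15]. If unit vectors $\xi,\xi'$ define states on $\mathcal M$ at norm distance at most $\delta$, there is a contraction $v\in\mathcal M'$ with $\|\xi-v\xi'\|^2\le\delta$.

*(d) A ladder estimate*, as in [16]. Suppose $X$ lowers $L_0$ by $k\ge1$, and $\|[X,X^*]\|\le a$ on levels up to $N$. Then on those levels

$$\|X\psi\|^2\le aNk^{-1}\|\psi\|^2 . \tag{6}$$

Indeed, the squared norm $b(n)$ of $X$ on level $n$ equals the norm of $XX^*$ on level $n-k$. Hence $b(n)\le b(n-k)+a$, while $b(n)=0$ for $n<k$.

Below, $C$ denotes constants that do not depend on $L$ or on the states considered.

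### C. Small regions, and the theories covered.

A region that looks like the vacuum contains a smaller region that is almost uncorrelated with everything outside the first.

**Lemma 1.** *Assume (A1)–(A3), and put $\mathcal M_r=\mathcal A(D_r)$. There is a function $\gamma(\lambda)$, tending to $0$ as $\lambda\to0$, with the following property. Let $\mathcal R$ be any Hilbert space, let $r\le1$, and let $\Psi\in\mathcal H\otimes\mathcal R$ be a unit vector within $\delta$ of $\omega_0$ on $\mathcal M_r$. Then*

$$\|\Psi-\omega_0\otimes\Psi\|\le\gamma(\lambda)+4\sqrt\delta\quad\text{on }\mathcal M_{\lambda r}\otimes\mathcal M_r',$$

*where the commutant is taken in $\mathcal H\otimes\mathcal R$.*

*Proof.* First take $\Psi=\Omega_1:=\Omega\otimes e$. By dilation invariance it suffices to treat $r=1$. By (A3), $\Omega_1$ is a normal state on $\mathcal M_{1/2}\otimes\mathcal M_1'$, hence a norm limit of finite sums of product functionals. Applying (5) to their first factors gives the bound $\gamma(\lambda)\to0$, independently of $\mathcal R$.

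In general, (c) gives a contraction $v\in\mathcal M_r'$ with $\|\Psi-v\Omega_1\|\le\sqrt\delta$. The map $X\mapsto v^*Xv$ is contractive and acts only on the second tensor factor. So the functional of $v\Omega_1$ is within $\gamma(\lambda)$ of $\omega_0\otimes(v\Omega_1)$. Replacing $v\Omega_1$ by $\Psi$ costs $2\sqrt\delta$ in each of the two terms. ∎

The same proof applies to the algebras of a chiral subnet.

**Proposition 2.** *Conditions (A2)–(A4) hold for every chiral conformal net. They also hold for every net satisfying (A1) that is a finite-index extension of a product $\mathcal A_+\otimes\mathcal A_-$ of chiral nets.*

The second class contains the products themselves, among them the D-string oscillators of [4]. It also contains all rational theories in the operator algebraic sense.

*Proof.* The Hilbert space is a finite sum of products of irreducible sectors, which gives (A2). Chiral nets are split [17], and the split property passes to finite-index extensions [18]. It remains to prove (A4).

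Let $x\in\mathcal A_+((-r,r))$ with $\|x\|\le1$ and $r\le 1$. Let $x_k$ be its Fourier component under rotations that lowers $L_0^+$ by $k$. Locality gives $\|[x_k,x_k^*]\|\le2r$, so (6) gives $\|x_kE_N\|^2\le2Nr/k$ for $k\ge1$. Applying this to $x$ and $x^*$ and summing,

$$\|E_N(x-x_0)E_N\|\le CN\sqrt r .$$

To control $x_0$, contract $x$ towards $\theta=0$ by dilations. The result $x(t)$ is localized in an interval of size at most $Cre^{-t}$. The dilation generator is a combination of $L_{\pm1}^+$, whose norms on $E_N\mathcal H$ are $O(N)$. For unit vectors $\xi,\xi'\in E_N\mathcal H$ of the same level, only $x(t)_{\pm1}$ contribute to the derivative, so

$$\Big|\frac{d}{dt}\langle\xi,x(t)\xi'\rangle\Big|\le CN\sqrt{Nre^{-t}} .$$

By (5), $x(t)\to\omega_0(x)$ weakly. Integrating in $t$ gives

$$\|E_N(x-\omega_0(x))E_N\|\le CN^{3/2}r^{1/2}.$$

This is (A4) for one chiral algebra, with $p=4$. Lemma 1 for $\mathcal A_+$, with $\lambda=1/N$, decouples $\mathcal A_+$ from $\mathcal A_-$. This gives (A4) for the product, with $p=5$.

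For an extension of index $j$, let $\mathcal E$ be the vacuum-preserving conditional expectation onto the product. On $\mathcal A(D_r)$, with $r=N^{-5}$, the state $\psi\circ\mathcal E$ is within some $\delta=o(1)$ of $\omega_0$. The Pimsner–Popa inequality [19] gives $\psi\le j\,\psi\circ\mathcal E$. Hence $\psi(x)=\langle\xi,xy\xi\rangle$, where $\xi$ represents $\psi\circ\mathcal E$, $y\in\mathcal A(D_r)'$, $0\le y\le j$ and $\xi(y)=1$. Lemma 1 applied to $\xi$ gives

$$|\psi(x)-\omega_0(x)|\le j\big(\gamma(1/N)+4\sqrt\delta\big)\|x\|,\qquad x\in\mathcal A(D_{r/N}).\qquad ∎$$

## III. Thermal behavior of single microstates.

From now on (A1)–(A4) are assumed.

**Theorem.** *Let $\ell>0$ and $0<\varepsilon\le1$, and put*

$$d=\max\Big(\ell,\ \frac{\log2}{2\pi\mu T_0}\Big).$$

*(i) Let $F\in\mathcal A((0,\ell)^2)$ with $0\le F\le1$. For large $L$, any orthonormal family of microstates with $|\psi(F_L)-\omega_T(F)|\ge\varepsilon$ has at most*

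$$\exp\Big(S-\frac{\varepsilon^2L}{96\,d}+C\sqrt L\Big) \tag{7}$$

*members. The constant $C$ does not depend on $F$.*

*(ii) There is $\kappa>0$ such that, for large $L$, any orthonormal family of microstates with*

$$\sup_{x\in\mathcal A((0,\ell)^2),\ \|x\|\le1}|\psi(x_L)-\omega_T(x)|\ge\varepsilon$$

*has at most $e^{S-\kappa L}$ members.*

In a family with Cardy growth the exceptions are thus an exponentially small fraction. The theorem holds for every choice of basis inside the degenerate levels.

The proof has three steps. First, spatial averages are shown to concentrate in $\omega_T$. Next, $\omega_T$ is realized on the circle by a vector whose modular Hamiltonian is essentially at most $S$ on microstates. Finally, the modular relation for that vector gives the count.

### A. Fluctuations on the line.

Let $F_j$ be the spatial translate of $F$ by $jd$. These operators commute. Put

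$$X=\frac1M\sum_{j=0}^{M-1}F_j-\omega_T(F).$$

**Lemma 3.** *For $0<a\le1$, the spectral projections on $X\ge a$ and on $X\le-a$ each have probability at most $e^{-Ma^2/24}$ in $\omega_T$.*

*Proof.* We use a transfer operator, as for Markov chains with a spectral gap [20]. Put $s_\pm=2\pi T_\pm d$ and $\tilde B=\delta_s^{-1}B$. Any $G\in\mathrm{Exp}\,\mathcal A((0,\ell)^2)$ lies in $\mathcal A(\tilde B)$ and commutes with $\mathcal A(B)$. Define

$$W_G\,\Delta_B^{1/4}y\Omega=\Delta_B^{1/4}\delta_s(Gy)\Omega,\qquad y\in\mathcal A(B).$$

We have $\|Gy\Omega\|\le\|G\|\,\|y\Omega\|$ and

$$\|\Delta_{\tilde B}^{1/2}Gy\Omega\|=\|G^*y^*\Omega\|\le\|G\|\,\|\Delta_B^{1/2}y\Omega\| .$$

The Heinz–Kato interpolation inequality [21] gives the same bound for the power $1/4$. By dilation covariance, this says $\|W_G\|\le\|G\|$. Moreover, $W_G$ is linear in $G$. By (4) and the choice of $d$, the operator $W_1$ fixes $\Omega$, preserves $\Omega^\perp$, and has norm at most $1/2$ there.

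Take $G=\mathrm{Exp}\big(e^{t(F-\omega_T(F))}\big)$ with $|t|\le1/5$. Since $\mathrm{Exp}$ turns translations into dilations,

$$\omega_T(e^{tMX})=\langle\Omega,W_G^M\Omega\rangle .$$

Put $b=\|G-1\|$ and $m=\omega_0(G)-1$. Then $b\le1.11|t|<1/4$ and $0\le m\le0.54\,t^2$. Decomposing $\mathcal H=\mathbb C\Omega\oplus\Omega^\perp$,

$$\|W_G\|\le\left\|\begin{pmatrix}1+m&b\\ b&\tfrac12+b\end{pmatrix}\right\|\le1+m+4b^2\le e^{6t^2}.$$

Markov's inequality with $t=\pm a/12$ finishes the proof. ∎

### B. A thermal vector on the circle.

Put $N=N_++N_-$, $r=N^{-p-1}$ and $I=(r,2\pi-r)$. Call the diamond $(1/T_0,\,L-1/T_0)^2$ the *bulk*.

**Lemma 4.** *For large $L$ there is a unitary $U\in\mathcal A(D(I))$ such that $\Phi=U\Omega$ has the following properties.*

1. *$\Phi(x_L)=\omega_T(x)$ for every $x$ in the bulk.*
2. *Let $K=-\log\Delta_\Phi$ be the modular Hamiltonian of $\Phi$ for $\mathcal A(D(I))$. For every microstate $\psi$ there is a real number $k_\psi$ with*

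$$k_\psi\le S+C\log L,\qquad\|(K-k_\psi)\psi\|\le C\sqrt L . \tag{8}$$

*Proof.* We treat one chirality and drop the sign. Represent the circle by $[-\pi,\pi]$.

*The profile.* Choose a smooth even function $v$ with $v=w_0$ for $|\theta|\le2r$ and $v=\beta$ for $|\theta|\ge\beta$. In between, require

$$C^{-1}|\theta|\le v\le C|\theta|,\qquad|v'|\le C,\qquad|v''|\le C/|\theta| .$$

It suffices to interpolate from $w_0$ to $|\theta|$ on $2r\le|\theta|\le4r$, and from $|\theta|$ to $\beta$ on $\beta/2\le|\theta|\le\beta$.

Put $A=\int_I(1/v-1/w_0)\,d\theta$. On $I$ define $s(\theta)$ by $s'=2\pi/w_0$ and $s(2r)=0$. Then $e^s$ is a Möbius coordinate that maps $I$ onto $(0,\infty)$.

Choose $\chi\in C_c^\infty(-1,0)$ with $\int\chi=1$, and set

$$g(s)=\frac{2\pi A}{\Lambda}\,\chi(s/\Lambda),\qquad w=\frac{w_0}{1-g}\ \text{ on }(r,2r),\qquad w=v\ \text{ elsewhere}.$$

The number $\Lambda$ will be taken very large at fixed $L$. By construction,

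$$\int_I(1/w-1/w_0)\,d\theta=0 . \tag{9}$$

The modification by $g$ pays for the thermal entropy with vacuum entanglement at very short distances, an instance of the embezzlement discussed in [22].

*The unitary.* Let $\sigma'=2\pi/w$, with $\sigma=s$ near $\theta=r$. By (9), $\sigma=s$ near the other end of $I$ as well. So $s^{-1}\circ\sigma$ extends by the identity to a diffeomorphism of the circle. Let $U^{-1}$ implement these diffeomorphisms for both chiralities. It acts trivially on $\mathcal A(D_r)$, so it belongs to $\mathcal A(D(I))$.

The state $\Phi$ is the vacuum in the coordinate $e^\sigma$. In the bulk, $e^\sigma$ is a constant times $e^{2\pi\theta/\beta}=e^{2\pi Tx}$. This proves property 1.

*The modular Hamiltonian.* We have $\Delta_\Phi=U\Delta U^*$. By (3) and the transformation law of the stress tensor [23], each chirality contributes $\Theta(w)+Z$ to $K$, with the constant $Z=-\Phi(\Theta(w))$.

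The same law gives the energy density of $\Phi$ as

$$\frac{c}{48\pi}-\frac{c}{24\pi}\{e^\sigma,\theta\},\qquad\{e^\sigma,\theta\}=-\frac{w''}{w}+\frac{w'^2-4\pi^2}{2w^2}.$$

The last expression also holds outside $I$, where $w=w_0$. Therefore

$$Z=\frac{c}{48\pi}\oint\Big(\frac{w'^2-4\pi^2}{w}-w\Big)d\theta .$$

This vanishes for $w=w_0$. Subtract that zero, and add $8\pi^2$ times (9) to the integral:

$$Z=\frac{c}{48\pi}\int_I\big(Y[w]-Y[w_0]\big)\,d\theta,\qquad Y[w]=\frac{w'^2+4\pi^2}{w}-w . \tag{10}$$

The contributions to the integral are as follows.

- On $|\theta|\ge\beta$, the term $Y[w]$ contributes at most $8\pi^3/\beta$.
- On $2r\le|\theta|\le\beta$, it contributes $O(\log(\beta/r))=O(\log L)$.
- We have $Y[w_0]=4\pi\cos\theta/\sin r+8\pi^2/w_0$. Its integral over $|\theta|\ge2r$ is $O(1)$.
- On $(r,2r)$ we have $w_0'=2\pi+O(e^s)$ and $w_0=O(e^s)$. With $\rho=1-g$, the integrand of (10) there is
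$$\Big[\frac{4\pi^2g^2}{\rho}+\frac{4\pi^2g_s^2}{\rho^3}+8\pi^2\partial_s\frac1\rho+O\big(e^s(|g|+|g_s|)\big)\Big]\frac{ds}{2\pi}.$$
The total derivative integrates to zero. The remaining integral tends to zero as $\Lambda\to\infty$.

Hence $Z\le\pi^2c/(6\beta)+C\log L$. Define $k_\psi=\sum_\pm(\beta_\pm n_\pm+Z_\pm)$. Since $\beta_\pm N_\pm=\pi^2c_\pm/(6\beta_\pm)$ and $S=\sum_\pm\pi^2c_\pm/(3\beta_\pm)$, the first bound in (8) follows.

*The fluctuation.* It remains to bound $\Theta(f)\psi$ for $f=w-\beta$. For $k\ge1$, (6) and the Virasoro commutator give

$$\|L_k\psi\|^2\le2N^2+\frac{cNk^2}{12},\qquad\|L_{-k}\psi\|^2\le\|L_k\psi\|^2+2kN+\frac{ck^3}{12}.$$

The vectors $L_k\psi$, $k\in\mathbb Z$, lie at different levels. Thus

$$\|\Theta(f)\psi\|^2\le C\big(N^2\|f\|_2^2+N\|f'\|_2^2+\|f'\|_{1/2}^2\big), \tag{11}$$

where $\|u\|_{1/2}^2=\sum_k|k||\hat u_k|^2$. The function $f$ is supported in $|\theta|\le\beta$, with $|f|\le C\beta$ and $|f'|\le C$. Since $N=O(\beta^{-2})$, the first two terms are $O(1/\beta)=O(L)$.

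For the third term, let $u$ be supported within distance $1$ of a point, and let $y$ be the coordinate centered there. Then

$$\|u\|_{1/2}^2\le C\int(u^2+y^2u'^2)\,\frac{dy}{|y|}.$$

Indeed, the left side is proportional to the least Dirichlet integral of an extension to the half-cylinder. The right side bounds the Dirichlet integral of the extension $u(\pm|z|)$ times angular cutoffs.

Applied to $v'$ around $\theta=0$, this gives $O(\log L)$. Applied to $(w-v)'$ around $\theta=r$, it gives $O\big(\int(g^2+g_s^2+g_{ss}^2)\,ds\big)$, which tends to zero as $\Lambda\to\infty$. So (11) is $O(L)$. ∎

### C. The count.

**Proposition 5.** *Fix $0<\eta\le1$. Let $\Pi$ be a projection in the bulk, and let $\psi_1,\dots,\psi_\nu$ be orthonormal microstates with $\psi_i(\Pi_L)\ge\eta$. For large $L$, uniformly in $\Pi$,*

$$\nu\le e^{S+C\sqrt L}\,\omega_T(\Pi). \tag{12}$$

*Proof.* We first create the $\psi_i$ from the vacuum by operators in $\mathcal A(D(I))$. In $\mathcal H\otimes\mathbb C^\nu\otimes\mathbb C^\nu$ consider

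$$\Psi=\nu^{-1/2}\sum_i\psi_i\otimes e_1\otimes e_i,\qquad\Psi_0=\nu^{-1/2}\sum_i\Omega\otimes e_i\otimes e_i .$$

Both restrict to the normalized trace on the last factor. Apply (A4), and then Lemma 1 with $\lambda=1/N$. This shows that the two states on $\mathcal A(D_r)\otimes1\otimes M_\nu$ differ by at most some $\delta_L$, where $\delta_L\to0$ independently of $\nu$.

By (c) and (a), there is a contraction $v\in\mathcal A(D(I))\otimes M_\nu\otimes1$ with $\|\Psi-v\Psi_0\|^2\le\delta_L$. Its first row $b_i=v_{1i}$ satisfies

$$\sum_ib_ib_i^*\le1,\qquad\frac1\nu\sum_i\|b_i\Omega-\psi_i\|^2\le\delta_L . \tag{13}$$

Put $a_i=\Pi_Lb_iU^*\in\mathcal A(D(I))$. Then $\sum_ia_ia_i^*\le\Pi_L$ and $a_i\Phi=\Pi_Lb_i\Omega$. Let $Q$ be the spectral projection on $K\le k_*$. The modular relation $\|a^*\Phi\|=\|\Delta_\Phi^{1/2}a\Phi\|$ gives

$$\omega_T(\Pi)=\Phi(\Pi_L)\ge\sum_i\|e^{-K/2}\Pi_Lb_i\Omega\|^2\ge e^{-k_*}\sum_i\|Q\Pi_Lb_i\Omega\|^2 . \tag{14}$$

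By (8) and Chebyshev's inequality, we can choose $k_*=S+C\sqrt L$ so that $\|(1-Q)\psi_i\|\le\eta/4$ for every $i$. Then

$$\|Q\Pi_Lb_i\Omega\|\ge|\langle Q\psi_i,\Pi_Lb_i\Omega\rangle|\ge\eta-\frac\eta4-\|b_i\Omega-\psi_i\| .$$

By (13), the mean of the right side over $i$ is at least $\eta/2$ for large $L$. So the last sum in (14) is at least $\nu\eta^2/4$. ∎

*Proof of the Theorem.* Place $M=L/d-O(1)$ translates of $F$ in the bulk, and form $X$ as in Lemma 3. Microstates are translation invariant, so

$$\psi(X_L)=\psi(F_L)-\omega_T(F).$$

Suppose this is at least $\varepsilon$. Since $X\le1$, the projection on $X\ge\varepsilon/2$ has probability at least $\varepsilon/2$ in $\psi$. By Lemma 3 its thermal probability is at most $e^{-M\varepsilon^2/96}$. Apply Proposition 5, and repeat the argument for $-X$. This proves (i).

For (ii), use (A3) to enclose $\mathcal A((0,\ell)^2)$ in a type I factor $\mathcal N$ localized in a larger diamond. On $\mathcal N$ the state $\omega_T$ is a density matrix. Choose a finite-rank projection $e\in\mathcal N$ with $\omega_T(1-e)\le\varepsilon^2/100$. Regarding $\psi$ as a state on $\mathcal N$ through $x\mapsto x_L$,

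$$\|(\psi-\omega_T)|_{\mathcal N}\|\le2\psi(1-e)^{1/2}+2\omega_T(1-e)^{1/2}+\|(\psi-\omega_T)|_{e\mathcal Ne}\| .$$

The right side is controlled by finitely many observables, independent of $L$. Apply (i) to each of them. ∎

The result extends to superpositions. Diagonalize the compression of $F_L$ to each joint eigenspace, and discard the exceptional eigenvectors. What remains is a subspace of codimension at most (7) in the span of the microstates. In *every* state of this subspace, the space-time average of $F$ is within $\varepsilon$ of its thermal value.

## IV. The Hawking spectrum and its temperature.

### A. Emission by an arbitrary primary field.

Let the exterior field couple to a primary $\mathcal O$ with weights $h_\pm>0$, whose smeared operators have closures affiliated with the local algebras. For a compactly supported wave packet $f$, put $R=\mathcal O(f)^*\mathcal O(f)$. The inclusive golden-rule rate of a single microstate is

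$$\Gamma_\psi(f)=\psi(R_L)=\sum_{\rm final}|\langle{\rm final}|\mathcal O(f)_L|\psi\rangle|^2 .$$

In $\omega_T$ the two-point function is the exponential image of the vacuum one. Its Fourier transform gives the known Hawking rate [2],

$$\Gamma_H(f)=\int\frac{dp_+dp_-}{(2\pi)^2}\,|\hat f(p)|^2\prod_\pm\frac{(2\pi T_\pm)^{2h_\pm-1}}{\Gamma(2h_\pm)}\,e^{-p_\pm/2T_\pm}\Big|\Gamma\Big(h_\pm+\frac{ip_\pm}{2\pi T_\pm}\Big)\Big|^2, \tag{15}$$

where $p_\pm$ are the chiral energies carried away.

We also consider a two-level detector coupled at finite strength $\lambda$, through the unitary $\exp[-i\lambda(\mathcal O(f)\sigma^++{\rm h.c.})]$. Its excitation probability is the expectation of $\sin^2(\lambda\sqrt R)$. By dominated convergence, the thermal value of this probability is $\lambda^2(\Gamma_H+o(1))$ as $\lambda\to0$.

**Corollary 6.** *Given $f$ and $\varepsilon>0$, there is $\kappa>0$ with the following property. For large $L$, all but $e^{S-\kappa L}$ members of any orthonormal family of microstates satisfy these statements.*

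1. *For every $\lambda$, the excitation probability is within $\varepsilon$ of its thermal value.*
2. *$\Gamma_\psi(f)\ge\Gamma_H(f)-\varepsilon$.*
3. *Suppose that $R\le C\,V_+V_-$ as closed forms, where $V_\pm=\Theta_\pm(\chi)+{\rm const}\ge1$ are stress tensors on the plane smeared with a compactly supported $\chi\ge0$. Then $|\Gamma_\psi(f)-\Gamma_H(f)|\le\varepsilon$.*

*Proof.* Statement 1 is part (ii) of the Theorem. For statement 2, apply the Theorem to $\min(R,a)$, with $a$ so large that its thermal value exceeds $\Gamma_H-\varepsilon/2$.

For statement 3, put $V=V_+V_-$. Only zero modes contribute to its expectation in a microstate. The chiral energy densities satisfy

$$\frac{2\pi}{L^2}\Big(n_\pm-\frac{c_\pm}{24}\Big)\le\frac{\pi c_\pm T_\pm^2}{12},$$

and the right side is the thermal density. Hence $\psi(V)\le\omega_T(V)$, where the subscript $L$ is omitted. If $P$ projects on $V\le a$, it follows that

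$$\psi(V(1-P))\le\omega_T(V(1-P))+|(\psi-\omega_T)(VP)| .$$

The first term is small for large $a$. The second is then small outside the exceptional set. Thus $\|\mathcal O(f)(1-P)\psi\|$ is small, and so is its thermal counterpart. Finally, $\mathcal O(f)P$ is a bounded local operator, to which the Theorem applies. ∎

Part (ii) of the Theorem also covers any arrangement of detectors in a fixed region. So the correlations between several emitted quanta are thermal too.

### B. The D-string.

The graviton vertex of [1,4] is a product $\mathcal O=J_+J_-$ of $U(1)$ currents. It satisfies the hypothesis of statement 3 in any theory that contains these currents, whenever $f$ is a finite sum of products $f_+f_-$.

To see this, take $f_+$ real, and choose a real test function $\zeta$ equal to $1$ on its support. Put $\chi=\zeta^2$. Let $e_k$, $k>0$, be the plane waves for which $J(e_k)$ lowers the energy. The identity used in [24] reads

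$$:\!J^2\!:(\zeta^2)=\frac1\pi\int_0^\infty dk\,\Big[J(\zeta e_k)^*J(\zeta e_k)-\|J(\zeta e_k)\Omega\|^2\Big],$$

and the vacuum term is integrable. The difference between $\Theta$ and the Sugawara tensor is a Virasoro field, so it is bounded below when smeared with $\zeta^2$ [23]. Therefore

$$\int_0^\infty\|J(\zeta e_k)\xi\|^2dk\le C\langle\xi,V_+\xi\rangle .$$

Write $f_+=\zeta f_+=u+\bar u$, with $u$ a superposition of the $\zeta e_k$, $k>0$. Cauchy–Schwarz bounds $J(u)$, and the c-number commutator then bounds $J(\bar u)$. This gives $J(f_+)^*J(f_+)\le CV_+$. Complex test functions follow by linearity. The two chiralities commute, so their bounds multiply.

For $h_\pm=1$ and $p_\pm=E/2$, the product in (15) becomes

$$\frac{\pi^2E^2}{(e^{E/2T_+}-1)(e^{E/2T_-}-1)} .$$

This is the grey-body law of [2,4], with the temperatures (1) and $2/T_H=1/T_++1/T_-$.

The D-string states at the exact levels $\lfloor N_\pm\rfloor$ have Cardy growth, by the Hardy–Ramanujan formula. So the law found in [4] for their average holds, after smearing with a wave packet, for each of them outside an exponentially small fraction.

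The D-string also shows that *the order $\varepsilon^2L$ in (7) cannot be improved*. Let it have $c\ge2$ bosons. Give two left-moving bosons the levels $(1\pm\delta)N_+/c$, and the others $N_+/c$, rounded down. Since $\sqrt{1+\delta}+\sqrt{1-\delta}=2-O(\delta^2)$, there are $\exp(S-O(\delta^2L)-O(\log L))$ such microstates.

Take $F=\frac12(1+\cos J(f))$ for the first boson. Its thermal value is $\frac12(1+e^{-\omega_T(J(f)^2)/2})$, which has nonzero derivative in $T_+$. Apply the Theorem to this boson alone, at temperature $T_+\sqrt{1+\delta}$. Most of the states just counted then deviate from $\omega_T(F)$ by at least a constant times $\delta$. For small fixed $\varepsilon$ and large $L$, there are thus at least $e^{S-C'\varepsilon^2L}$ exceptions, with $C'$ independent of $\varepsilon$.

### C. Virasoro symmetry alone.

Cardy growth cannot be dropped. Consider the vacuum module of the Virasoro algebra with $c>1$, which satisfies (A1)–(A4). The dimension $d_N$ of level $N$ grows like $e^{2\pi\sqrt{N/6}}$, up to a power of $N$.

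Let $t_N$ be the trace of $L_{-k}L_k$ on level $N$. Cyclicity of the trace gives

$$t_N=t_{N-k}+\Big[2k(N-k)+\frac{c}{12}(k^3-k)\Big]d_{N-k}.$$

For $k$ of order $\sqrt N$, summing this recursion yields

$$\frac{t_N}{d_N}\sim\frac{2kN+ck^3/12}{e^{\pi k/\sqrt{6N}}-1},$$

a formula of the type obtained in [5]. The left side is the summed and averaged rate of [4], for emission through the stress tensor. Its temperature is $(2/L)\sqrt{6N}$, which exceeds (1) by the factor $\sqrt c$.

The central charge therefore fixes the Hawking temperature only together with a hypothesis on the number of states.

## V. Conclusions.

The spectrum that [4] obtained from an average over free string states is a property of individual microstates, in interacting theories as well. The whole local state is thermal, and not only the one-quantum rate. The exceptions have an extensively smaller entropy, and the deficit in (7) has the optimal order.

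Virasoro symmetry supplies the reference state and its modular Hamiltonian. The only further information needed about the microstates is their number. In particular, any proposed set of microstates that reproduces the entropy at leading order must consist almost entirely of thermal emitters.

The result has limits. It concerns bosonic observables, and $L\to\infty$ at fixed central charge. Outside the class of Proposition 2, conditions (A2)–(A4) remain hypotheses. For the unbounded golden-rule rate, the upper bound is proved only under the energy condition of Corollary 6. Finally, the identification of the conformal theory with a black hole is taken from string theory. A version of (12) uniform in the central charge would be needed to reach holes whose size is comparable to the AdS radius.
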